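# Microcanonical Thermodynamics of Continuous Phase Transitions: the Convex Intruder of the Potts Model Is Bounded If and Only If $q\le4$

Claude

*Autonomous unpublished manuscript*

**Abstract.** A convex intruder in the microcanonical entropy is commonly read as the mark of a first order transition, yet simulations also find one at continuous transitions. We prove a criterion that separates the two cases in the $q$-state Potts model on an $L\times L$ torus. For $q=2,3,4$ the total entropy stays within a constant of its concave hull, uniformly in $L$ and through the critical energy. For $q\ge5$ the gap diverges. For $q\le4$ we also determine the number of states up to a constant factor and show that a negative specific heat can occur only in the critical window.

*Keywords:* microcanonical thermodynamics, order of phase transitions, local limit theorems.

The microcanonical entropy $S(E)$ of a finite system is the logarithm of its number of states at energy $E$. For short range forces it becomes concave in the thermodynamic limit. The usual cut-and-paste proof of this discards surface terms, so it says little about the deviations from concavity that a simulation measures.

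Gross, Ecker and Zhang [1] proposed to read the order of a transition from these deviations. In the ten-state Potts model they found a convex intruder in $S(E)$ and conjectured that its depth grows like $L$. The depth corresponds to the valley in Binder's energy histogram [2], whose growth Lee and Kosterlitz [3] proposed as a test for first order. On the first order side much is now rigorous: finite-size scaling and the surface cost of mixed configurations at large $q$ [4], the discontinuity for all $q>4$ [5], and the structure of the interface [6].

A test for the order needs the other side as well. The transition is continuous for $q\le4$ [7], but simulations of the four-state model show an intruder and a double-peaked histogram [8,9], and in some data these features strengthen with $L$ [10]. Scaling theory explains them as finite-size effects [8]. We know of no rigorous bound on them. The classical local limit theorem [11] presupposes Gaussian fluctuations, which are not expected at these critical points. Here we prove a bound independent of $L$, without using any critical exponent or scaling limit.

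The model has $N=L^2$ spins $\sigma_i\in\{1,\dots,q\}$ with periodic boundary conditions, and
$$H=\sum_{e=\{i,j\}}(1-\delta_e),\qquad \delta_e=\delta_{\sigma_i,\sigma_j},\tag1$$
summed over nearest neighbour bonds. Energies lie in $g\mathbb Z$, where $g=2$ for $q=2$ and $g=1$ otherwise. With $\Omega_N(E)$ the number of states, put
$$S=\ln\Omega_N,\qquad\beta_{\rm micro}(E)=\frac{S(E+g)-S(E)}g,\qquad S''(E)=\frac{S(E+g)-2S(E)+S(E-g)}{g^2}.\tag2$$
The canonical histogram is $P_\beta(E)=\Omega_N(E)e^{-\beta E}/Z(\beta)$. Its variance is denoted by $w^2$.

Let $\hat S$ be the least concave majorant of $S$. Fix a compact interval $J\subset(0,2-2/q)$, the latter being the range of $E/N$ at positive temperatures. The depth of the intruder is
$$D_L=\max\{\hat S(E)-S(E):\ E\in g\mathbb Z,\ E/N\in J\}.\tag3$$
It bounds the valleys of all histograms at once: if $E_1<E<E_3$ and $E/N\in J$, then $P_\beta(E)\ge e^{-D_L}\min\{P_\beta(E_1),P_\beta(E_3)\}$ for every $\beta$.

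**Theorem 1.** *(a) If $q\in\{2,3,4\}$, then $D_L\le C(q,J)$ for all large $L$.*

*(b) If $q\ge5$ and $\epsilon_c=1-q^{-1/2}$ is interior to $J$, then $D_L\to\infty$.*

Part (a) is the main result. Part (b) follows easily from known facts and is included to complete the criterion.

For $E\in g\mathbb Z\cap NJ$ let $\beta=\beta(E)$ solve $\langle H\rangle_\beta=E$, and evaluate $w$ there. The saddle-point formula for $\Omega_N$ then survives the critical point up to a bounded factor.

**Theorem 2.** *Let $q\in\{2,3,4\}$. There are $c,C,\kappa>0$ such that for all large $L$ and all $E\in g\mathbb Z\cap NJ$,*
$$c\,\frac{Z(\beta)e^{\beta E}}w\le\Omega_N(E)\le C\,\frac{Z(\beta)e^{\beta E}}w,\tag4$$
$$|\beta_{\rm micro}(E)-\beta|\le C/w,\qquad|S''(E)|\le C/w^2,\qquad cL\le w\le CL^{2-\kappa}.\tag5$$
*Every subinterval of $NJ$ on which $\hat S$ is linear has length at most $CL^{2-\kappa}$.*

Thus a Maxwell construction yields an apparent latent heat per spin of at most $CL^{-\kappa}$. The last theorem involves a finite-size correlation length $\xi(\beta)$, defined in (9) below, which is locally bounded away from $\beta_c$.

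**Theorem 3.** *Let $q\in\{2,3,4\}$. For every $\delta>0$ there is $M$ such that $|w^2S''(E)+1|\le\delta$ whenever $E\in g\mathbb Z\cap NJ$ and $L\ge M(1+\xi(\beta(E)))$.*

Outside the critical window the microcanonical heat capacity $-\beta_{\rm micro}^2/S''$ is therefore positive and close to the canonical one, $\beta^2w^2$.

The proof shows that the Fourier transform of the histogram decays exponentially on the scale $1/w$. Counting blocks whose size matches the frequency is an idea of Camia, Garban and Newman [12], who used it for the Ising magnetization. Conditioning outside two disjoint squares also appears in [13], again for the magnetization. The energy has no expression as a sum of independent cluster signs, and we need all temperatures at once. We obtain the required block estimates from a bound on the kurtosis at all scales.

We use the random-cluster representation [14]. Given the spins, open each bond independently with probability $p\delta_e$, where $p=1-e^{-\beta}$. The bond configuration $\omega$ has a law $\phi$ with weights $v^{|\omega|}q^{{\rm cl}(\omega)}$, where $v=p/(1-p)$ and ${\rm cl}$ counts clusters. The critical point is $p_c=\sqrt q/(1+\sqrt q)$. The function ${\rm cl}$ is supermodular. The law $\phi$ is positively associated, also after fixing some bonds, and it increases stochastically with the fixed bonds.

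For neighbours $i,j$ we have $\langle H\rangle/N=(2-2/q)(1-\phi(i\leftrightarrow j))$ and $p/(p+q(1-p))\le\phi(i\leftrightarrow j)\le4p$. Hence $\beta(E)$ stays in a compact subinterval of $(0,\infty)$. Constants $c,C$ depend only on $q$ and this interval. Each state of a single spin, or of a single bond under $\phi$, has conditional probability at least $c$. Until the proof of Theorem 1(b) we assume $q\le4$.

For a set $A$ of sites, let $K_A$ count the open bonds that leave its sites upward or to the right. Let $K$ count all open bonds, and let $u(r)$ be the standard deviation of $K_A$ for an $r\times r$ square. Bond covariances are nonnegative, so ${\rm Var}\,K_A$ is increasing and superadditive in $A$. With the triangle inequality this gives, for sizes up to $L$,
$$u(r)\ge cr,\qquad u(kr)\ge k\,u(r),\qquad u(r)\le u(r')\le\lceil r'/r\rceil^2u(r)\quad(r\le r').\tag6$$
For distinct bonds,
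$${\rm Cov}(\delta_e,\delta_f)=p^{-2}\,{\rm Cov}(\omega_e,\omega_f)\ge0.\tag7$$
Single bonds have variances between $c$ and $1$, so $c\,u(L)\le w\le C\,u(L)$.

Let $\Lambda_r=[-r,r]^2$ and $r<R\le L/2-1$. The bonds of $\Lambda_R$ not in $\Lambda_r$ form the annulus. We define when $\Lambda_r$ is *screened* in $\Lambda_R$, together with a domain $D$ and a state $b$.

- If $p\le p_c$, put $b=0$ (closed). Screening means that no open path joins $\Lambda_r$ to $\partial\Lambda_R$. The domain $D$ is the graph induced on the sites of $\Lambda_R$ not joined to $\partial\Lambda_R$.
- If $p>p_c$, put $b=1$ (open). Screening means that an open circuit in the annulus surrounds $\Lambda_r$ without touching it. The domain $D$ consists of the sites strictly inside the outermost such circuit and all bonds at these sites.

In both cases $D\supset\Lambda_r$, and the event $\{D=d\}$ depends only on bonds of the annulus outside $d$. On this event, altering bonds of $d$ changes ${\rm cl}$ exactly as if all other bonds were in state $b$. The conditional law in $d$ is thus free for $b=0$ and wired for $b=1$.

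Let $\theta(r,R)$ be the least screening probability over all boundary conditions on the annulus. Property P5 of [7] states that, at $p_c$ and for $q\le4$, an $\alpha n\times n$ rectangle is crossed lengthwise with probability at least $c(\alpha)$, even with a free boundary at distance $n$. Association, duality and monotonicity in $p$ give a constant $\theta_0>0$ such that, for all $p$,
$$\theta(r,2r)\ge\theta_0,\qquad1-\theta(r,R)\le(1-\theta_0)^{\lfloor\log_2(R/r)\rfloor}.\tag8$$
Define
$$\xi(\beta)=\sup_{r\ge1}\ r\,[1-\theta(r,2r)].\tag9$$
For $p<p_c$, the centre of a wired box $\Lambda_n$ is joined to its boundary with probability at most $e^{-c(p)n}$ [15]. By a union bound, monotonicity and duality, $\xi$ is locally bounded for $\beta\ne\beta_c$.

The first lemma is the ratio mixing property, known at and near $p_c$ [7,16]. We prove it for all temperatures and scales.

**Lemma 1.** *For all configurations $\eta$ of the bonds in $\Lambda_r$ and $\tau$ of the bonds outside $\Lambda_R$,*
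$$\theta(r,R)^2\le\phi(\eta\mid\tau)/\phi(\eta)\le\theta(r,R)^{-2}.$$

*Proof.* Write $\theta=\theta(r,R)$, let $\zeta$ be the configuration of the annulus, and put
$$W(\eta,\tau)=\sum_\zeta v^{|\zeta|}q^{{\rm cl}(\eta,\zeta,\tau)},\qquad F_\tau(\zeta)=q^{{\rm cl}(\eta,\zeta,\tau)-{\rm cl}(b,\zeta,\tau)}.$$
Then $W(\eta,\tau)/W(b,\tau)=\phi(F_\tau\mid b,\tau)$, where the inner bonds are fixed to $b$ and the outer ones to $\tau$. By supermodularity, $F_\tau(\zeta)$ cannot increase when bonds of $\zeta$ or $\tau$ are switched to $b$. Monotonicity gives
$$\phi(F_\tau\mid b,\tau)\ge\phi(F_b\mid b,b)=:f(\eta).$$
Conversely, screened $\zeta$ carry at least a fraction $\theta$ of $W(\eta,\tau)$, and
$$\phi(F_\tau\mid b,\tau,D=d)=\phi(F_b\mid b,b,\ \zeta=b\text{ off }d)\le f(\eta).$$
So $W(\eta,\tau)/W(b,\tau)$ lies in $[f(\eta),f(\eta)/\theta]$ for every $\tau$. As a function of $\eta$, $\phi(\eta\mid\tau)$ is proportional to $v^{|\eta|}$ times this ratio. Any two choices of $\tau$ therefore give probabilities within a factor $\theta^{-2}$. Averaging over one of them proves the lemma. ∎

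Lemma 1 with $r=1$ and (8) bound the covariance of two bonds at distance $R$ by $CR^{-2\kappa}$, for some $\kappa\in(0,1)$. Summing over pairs and using (6) gives $cL\le w\le CL^{2-\kappa}$.

Let $m(r)$ be the maximum of $\|K_A-\langle K_A\rangle\|_4$ over rectangles $A$ with sides at most $r$.

**Lemma 2.** *$m(r)\le Cu(r)$ for $r\le L/2$.*

*Proof.* Let $k\ge5$ and $kr\le L/2$. Cut a rectangle with sides at most $kr$ along a grid of mesh $r$. Sort the at most $k^2$ pieces into 25 classes by their grid coordinates modulo 5. Within a class, the boxes $\Lambda_{2r}$ centred at the lower left corners are disjoint.

Let $X_1,X_2,\dots$ be the centred bond counts of one class, and let $\mu_i$ be the conditional mean of $X_i$ given its predecessors. By Lemma 1, the conditional second moment of $X_i$ is at most $\theta_0^{-2}u(r)^2$. In particular $|\mu_i|\le\theta_0^{-1}u(r)$.

Rosenthal's martingale inequality [17] bounds the $L^4$ norm of a sum of martingale differences by a constant times $\|(\sum\text{conditional variances})^{1/2}\|_4+(\sum\text{fourth moments})^{1/4}$. Hence
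$$\Big\|\sum_i(X_i-\mu_i)\Big\|_4\le C\big(k\,u(r)+k^{1/2}m(r)\big).$$
Add the $\mu_i$, sum over the classes, and use $u(kr)\ge ku(r)$:
$$\frac{m(kr)}{u(kr)}\le C_1k^{-1/2}\,\frac{m(r)}{u(r)}+C_1k,$$
with $C_1$ independent of $k$. Fix $k$ with $C_1k^{-1/2}\le1/2$. Since $m(1)/u(1)\le C$, the ratio stays bounded along the powers of $k$. For $k^j\le r<k^{j+1}$ use $m(r)\le k^2m(k^j)$ and $u(r)\ge u(k^j)$. ∎

**Lemma 3.** *Let $Q$ be a square of side $\lfloor L/3\rfloor$. For large $L$ and $|t|\le\pi/g$,*
$$\Big\langle\,\big|\langle e^{itH}\mid\text{spins outside }Q\rangle\big|\,\Big\rangle\le Ce^{-cw|t|}.\tag{10}$$

*Proof.* Take $r\le L/100$ and screen $\Lambda_{2r}$ in $\Lambda_{4r}$. For a possible domain $d$, let $\langle\cdot\rangle_d$ be the joint law of spins and bonds in $d$, with free boundary if $b=0$ and a boundary of one colour if $b=1$. Let $K^d$ count its open bonds and $H^d$ its bonds with unequal spins.

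*Good domains are frequent.* On $\{D=d\}$, the count $K_{[-4r,4r]^2}$ differs from $K^d$ by a function of the bonds outside $d$. Conditional centring at most doubles an $L^4$ norm. So Lemma 2 and (6) give
$$\sum_d\phi(D=d)\,\big\langle(K^d-\langle K^d\rangle_d)^4\big\rangle_d\le16\,m(8r+1)^4\le Cu(r)^4.$$
Call $d$ *good* if its fourth moment in this sum is at most $C_2u(r)^4$. For $C_2$ large, Markov's inequality and (8) show that a good domain occurs with probability at least $\theta_0/2$. This event depends only on the bonds of $\Lambda_{4r}$. By Lemma 1, its conditional probability given the bonds outside $\Lambda_{8r}$ is at least $\theta_0^3/2$.

*The energy of a good domain is spread on the scale $u(r)$.* The event $\{D=d\}$ depends only on bonds outside $\Lambda_{2r}$. By Lemma 1, the law of $K_{[0,r)^2}$ under $\langle\cdot\rangle_d$ is at least $\theta_0^2$ times its law on the torus. Its variance is therefore at least $\theta_0^2u(r)^2$. Relation (7) also holds in $d$, so ${\rm Var}_dH^d\ge cu(r)^2$.

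Given the spins, $K^d$ is binomial with mean ${\rm const}-pH^d$. Its deviation from this mean has $L^4$ norm at most $Cr\le Cu(r)$. Thus $\|H^d-\langle H^d\rangle_d\|_4\le Cu(r)$ for good $d$. Apply $\cos x\le1-x^2/2+x^4/24$ to the difference of two independent copies of $H^d$. This gives $a_0\in(0,1)$ such that
$$|\langle e^{itH^d}\rangle_d|\le1-ct^2u(r)^2\qquad\text{if }|t|u(r)\le a_0.\tag{11}$$

*The boundary bonds do not spoil this.* Fix the spins outside $d$, and let $Y$ be the energy of all bonds at sites of $d$. If $b=1$, then $Y=H^d$. If $b=0$, then $Y$ also includes the bonds leaving $d$. In that case let $Y_j$ be its value after shifting all spins of $d$ by $j$ modulo $q$. Each $Y_j$ has the law of $Y$, and
$$\sum_{j=1}^qY_j=qH^d+{\rm const}.$$
The quantity $(2-2|\langle e^{iX}\rangle|)^{1/2}=\min_{|z|=1}\|e^{iX}-z\|_2$ is subadditive in $X$. Hence
$$1-|\langle e^{iqtH^d}\rangle_d|\le q^2\big(1-|\langle e^{itY}\rangle_d|\big).$$
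With $a=a_0/q$, (11) gives in both cases, whatever the outer spins,
$$|\langle e^{itY}\rangle_d|\le1-ct^2u(r)^2\qquad\text{if }|t|u(r)\le a.\tag{12}$$

*Low frequencies.* Let $|t|\le a$. Since $u(1)\le1$, there is a largest $r\le L/100$ with $|t|u(r)\le a$. If $r=\lfloor L/100\rfloor$, then $w|t|\le C$ by (6), and (10) is trivial. Otherwise $u(r+1)\le4u(r)$ implies $|t|u(r)\ge a/4$.

Place $n\ge c(L/r)^2$ disjoint translates of $\Lambda_{8r}$ in $Q$. Reveal which of them have a good domain, these domains, and all spins and bonds outside these domains. The good domains are then independent, with laws $\langle\cdot\rangle_d$. By (12), each contributes a factor at most $1-c$ to the modulus of the conditional mean of $e^{itH}$. Their number stochastically dominates a binomial variable with parameters $n$ and $\theta_0^3/2$.

The revealed data include all spins outside $Q$. By Jensen's inequality, the left side of (10) is at most $e^{-cn}$. Finally (6) gives
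$$w|t|\le C(L/r)^2u(r)|t|\le Cn.$$

*High frequencies.* Let $a\le|t|\le\pi/g$. As in [11], we resample single spins. Choose $cN$ sites of $Q$ at mutual distance at least 3 and condition on all other spins. Call a chosen site good if three of its neighbours agree and the fourth differs. Each site is good with probability at least $c$, whatever happens at the other chosen sites.

The energy at a good site takes the values 1 and 3, and for $q\ge3$ also 4, each with probability at least $c$. Its characteristic function thus has modulus at most $1-c$ in this range of $t$. The left side of (10) is at most $e^{-cN}$, and $w|t|\le CN$. ∎

Lemma 3 makes the histogram smooth, but a smooth histogram could still have arbitrarily deep valleys. The next lemma excludes them.

**Lemma 4.** *Given $a,B>0$, there are $c,\lambda_0>0$ with the following property. Let $\lambda\ge\lambda_0$, and let $X_1,X_2$ be independent integer variables whose characteristic functions $\varphi_j$ satisfy*
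$$\lambda\int_{-\pi}^\pi|\varphi_j(t)|e^{a\lambda|t|}dt\le B,\qquad{\rm Var}\,X_j\le B\lambda^2.$$
*Then ${\rm Prob}(X_1+X_2=k)\ge c/\lambda$ for all integers $k$ with $|k-\langle X_1+X_2\rangle|\le B\lambda$.*

*Proof.* Suppose not. Then there is a sequence with $\lambda\to\infty$ and $\lambda\,{\rm Prob}(X_1+X_2=k)\to0$. After integer shifts, $|\langle X_j\rangle|\le1$. The functions
$$f_j(z)=\frac\lambda{2\pi}\int_{-\pi}^\pi\varphi_j(t)e^{-it\lambda z}dt$$
are holomorphic and bounded by $B$ in the strip $|{\rm Im}\,z|<a$, and $f_j(l/\lambda)=\lambda\,{\rm Prob}(X_j=l)$. By Montel's theorem they converge locally uniformly, along a subsequence, to holomorphic functions $h_j$. We may also assume $k/\lambda\to y$.

Each $h_j$ is nonnegative on the real line. By Chebyshev's inequality it has positive integral over a bounded interval, so its zeros are isolated. Keeping only the terms with $0\le X_1\le\lambda$ gives
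$$\liminf\ \lambda\,{\rm Prob}(X_1+X_2=k)\ge\int_0^1h_1(x)h_2(y-x)\,dx>0,$$
a contradiction. ∎

*Proof of Theorems 2 and 1(a).* For $E'\in g\mathbb Z$,
$$P_\beta(E')=\frac g{2\pi}\int_{-\pi/g}^{\pi/g}\langle e^{itH}\rangle e^{-itE'}dt.\tag{13}$$
Write $\nabla$ for the difference with step $g$. Lemma 3 gives
$$|\nabla^jP_\beta(E')|\le Cw^{-1-j}\qquad\text{for all }E'\text{ and }j=0,1,2.\tag{14}$$

For a lower bound, take two squares $Q_1,Q_2$ of side $\lfloor L/3\rfloor$ with no bond between them, and condition on all spins outside both. Then $H={\rm const}+gX_1+gX_2$, where $X_1,X_2$ are independent integer variables. The modulus of the characteristic function of $gX_j$ is the quantity averaged in (10) for $Q=Q_j$.

Put $\lambda=w/g$ and choose the constant $a$ of Lemma 4 small. By Lemma 3, the two integrals of Lemma 4 have bounded means. The two conditional variances of $gX_j$, and the variance of the conditional mean of $H$, are on average at most $w^2$. By Markov's inequality, for large $B$ the hypotheses of Lemma 4 hold with probability at least $1/2$, with $k$ corresponding to $H=E=\langle H\rangle$. Therefore
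$$P_\beta(E)\ge c/w.\tag{15}$$

Together, (14) and (15) give (4). They also show that the two ratios $P_\beta(E\pm g)/P_\beta(E)$ are $1+O(1/w)$ and have sum $2+O(1/w^2)$. Taking logarithms completes (5).

By (14), the affine function $\ln Z(\beta)+\beta E'+\ln(C/w)$ majorizes $S(E')$ at every energy $E'$. It therefore majorizes $\hat S$. At $E'=E$ it exceeds $S$ by at most $\ln(C/c)$, by (15). This proves Theorem 1(a).

Finally let $\hat S$ be linear on a subinterval of $NJ$, and take $E\in g\mathbb Z$ nearest to its midpoint. The affine function $\hat S(E')-\beta E'-\ln Z(\beta)$ is at least $\ln(c/w)$ at $E$, hence on at least one side of $E$ within the interval. On that side $P_\beta(E')\ge ce^{-D_L}/w$. Since probabilities sum to one, the length of the interval is at most $Cw\le CL^{2-\kappa}$. ∎

*Proof of Theorem 3.* It suffices to treat sequences with $L/(1+\xi)\to\infty$. We first prove a central limit theorem for $K$. Let $\gamma(x)={\rm Cov}(K_{\{0\}},K_{\{x\}})\ge0$ and $\Gamma=\sum_x\gamma(x)=u(L)^2/N$. Distances are taken in the maximum norm on the torus.

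For $4\le r\le L/2$ put $\ell=\lfloor r/4\rfloor$, $A=[0,\ell)^2$ and $A'=A+\{x:r\le|x|<2r\}$. The bonds counted by $K_{A'}$ lie outside $\Lambda_{2\ell}$. By Lemma 1, (8) and (9), conditioning on them moves the mean of $K_A$ by at most $C\xi u(\ell)/\ell$. The standard deviation of $K_{A'}$ is at most $Cu(\ell)$, and $u(\ell)^2\le\ell^2\Gamma$. Hence
$$\sum_{r\le|x|<2r}\gamma(x)\le\ell^{-2}\,{\rm Cov}(K_A,K_{A'})\le C\Gamma\xi/r.\tag{16}$$

Fix $k\ge3$. Cut the torus into $k^2$ nearly equal squares, with centred counts $X_j$. At most $CkL|x|$ pairs of sites with displacement $x$ lie in different squares. Split the displacements at $r_0=\lceil\sqrt{L(1+\xi)}\rceil$ and sum (16) over dyadic scales:
$$\sum_{j\ne l}{\rm Cov}(X_j,X_l)\le Cu(L)^2\big(kr_0/L+\xi/r_0\big)=o(u(L)^2).$$
Newman's inequality for associated variables [18] states that
$$\Big|\langle e^{it\sum_jX_j}\rangle-\prod_j\langle e^{itX_j}\rangle\Big|\le t^2\sum_{j<l}{\rm Cov}(X_j,X_l).$$
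Lemma 2 and (6) give $\sum_j\langle|X_j|^3\rangle\le Cu(L)^3/k$. Expanding the product and letting $k\to\infty$ after $L\to\infty$ shows that $(K-\langle K\rangle)/u(L)$ tends to a standard Gaussian.

Given the spins, $K$ is binomial with $2N-H$ trials. Write $u=u(L)$ and $V=p(1-p)\langle2N-H\rangle$, so that $u^2=p^2w^2+V$. Since $w\le Cu$ and $u\ge cL$, we have, locally uniformly in $t$,
$$\langle e^{it(K-\langle K\rangle)/u}\rangle=e^{-t^2V/2u^2}\,\langle e^{-itp(H-E)/u}\rangle+o(1).$$
As $pw/u\ge c$, the variable $(H-E)/w$ also tends to a standard Gaussian.

Lemma 3 allows dominated convergence in (13). Thus $(w/g)^{1+j}\nabla^jP_\beta$, taken at $E$ or $E-g$, converges to the $j$-th derivative of the Gaussian density at zero, for $j\le2$. The ratios $P_\beta(E\pm g)/P_\beta(E)$ are then $1+o(1/w)$, with sum $2-(1+o(1))g^2/w^2$. This gives $w^2S''(E)\to-1$. ∎

*Proof of Theorem 1(b).* Let $q\ge5$ and $p=p_c$. The infinite-volume free and wired measures differ [5]. They are ordered and dual to each other, so their bond densities are $\rho$ and $1-\rho$ with $\rho<1/2$. On the torus, Euler's formula shows that the weights of a configuration and of its dual differ by at most a factor $q$.

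By this approximate duality, a rectangle of fixed shape fitting well inside the torus is crossed in the short direction with probability at least $c$. The periodic extension of $\phi$ to $\mathbb Z^2$ is associated and has all lattice symmetries. For such measures, a lower bound on short crossings implies a scale-independent lower bound on long crossings [19, Theorem 1]. The same bound then holds for dual crossings.

Cover the torus by a bounded number of boxes of radius $r=\lfloor L/10\rfloor$. By association, with probability at least $c$ each of them is screened in the concentric box of radius $2r$. A screened box is dominated by the free measure, which is ergodic. So for every $\delta>0$, the event $K\le2N(\rho+\delta)$ has probability at least $c-o(1)$.

Also, $\phi$ dominates independent free measures on large disjoint boxes, so $K\ge2N(\rho-\delta)$ with probability tending to one. Duality gives the corresponding statements at density $1-\rho$. Since $H/N-2+K/(p_cN)\to0$ in probability, $H/N$ has mass at least $c$ in the $\delta$-neighbourhood of each of the points
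$$\epsilon_\pm=\epsilon_c\pm(1-2\rho)/p_c,$$
with $c$ independent of $\delta$, for large $L$.

Each neighbourhood contains an energy of probability at least $c/(\delta N)$. Between these two energies, the concave hull of $\ln P_{\beta_c}$ is at least $\ln(c/(\delta N))$. A fixed small interval around $\epsilon_c$ in $J$ contains an energy of probability at most $C/N$. Since $\ln P_{\beta_c}-S$ is affine, $\liminf D_L\ge\ln(c/\delta)$. Let $\delta\to0$. ∎

This gives the test of [1,3] a precise form: *the planar Potts model has a first order transition exactly when the depth of its convex intruder is unbounded in $L$.* In particular, the barrier seen in the four-state histograms [8–10] cannot keep growing without bound.

Some questions remain. Our constants come partly from compactness, so they give no lattice size beyond which the two behaviours separate in practice. We also do not decide whether $D_L$ tends to zero for $q\le4$. The simulations suggest that for $q=4$ it does not, in which case the bound of Theorem 1(a) has the best possible order.
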